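# Modular Conjugations of Wedge Algebras and the Poincaré Group: An Elementary Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchholz, Dreyer, Florig and Summers showed that the Condition of Geometric Modular Action for wedges in $\mathbb R^4$, supplemented by transitivity and net continuity, makes the modular conjugations generate a continuous, covariant (anti)unitary representation of the proper Poincaré group. A short proof of this theorem is given, starting from the original hypotheses and including the derivation of the geometric action. It uses basic Tomita–Takesaki theory, the geometry of chords in a ball, and $2\times2$ matrices. Only part of the net continuity condition is needed.

**Table of Contents**

- I. Introduction
- II. Nets of Wedge Algebras and Their Modular Conjugations
- III. The Geometric Action of the Modular Conjugations
  - 3.1. Wedge Transformations Come From Affine Maps
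  - 3.2. Transitivity Forces the Conjugations to Act as Reflections
- IV. From Reflections to a Representation
  - 4.1. Lifts of Three Abelian Groups Are Abelian
  - 4.2. The Lorentz Group Lifts
  - 4.3. Translations and Continuity
- V. Summary and Further Remarks

## I. Introduction

By the work of Bisognano and Wichmann [2], the modular conjugation of a wedge algebra in the vacuum state of a scalar Wightman field implements the reflection about the edge of the wedge. Since the conjugation depends only on the algebra and the state, one may try to recover the spacetime symmetries from these data. Buchholz and Summers began such a program in [6].

Its central result for Minkowski space is due to Buchholz, Dreyer, Florig and Summers [4, Theorem 4.3.9]. Their main assumption is that the modular conjugations permute the wedge algebras, in a manner which is not specified. Under conditions recalled in Chapter II, they conclude that the conjugations act as reflections and generate a continuous representation of the proper Poincaré group. The proof has three stages:

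1. The permutations are shown to come from point transformations. This uses a classification of maximal disjoint pairs of wedges and a theorem of Alexandrov [1].
2. The group of these transformations is identified, by solving a functional equation on $SL(2,\mathbb C)$.
3. A continuous projective representation is constructed and then shown, with Moore's measurable cohomology, to be a true representation.

The third stage has since been improved. Buchholz, Florig and Summers [5] obtained the translations without any continuity assumption. Buchholz and Summers [7] replaced the cohomology by a direct construction for the Lorentz group, based on the polar decomposition into rotations and boosts. They also derived the required continuity for locally generated nets. Kuckert and Lorenzen [11] treated the covering group. Further results are in Florig's dissertation [9], which we know through the accounts in [5] and [7]. Both [5] and [7] quote the first two stages from [4]. The simplest complete proof we know of thus consists of Sections 4.1 and 4.2 of [4], which contain twenty-six numbered statements, followed by [5] and [7].

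Here we shorten all three stages, and no result of these papers is assumed. Points are recovered from wedges by observing that a function on the sphere is affine as soon as its linear interpolations along crossing chords agree. The functional equation gives way to a pigeonhole argument on three points. The representation is obtained by proving that the map from operators to Poincaré transformations is injective, so no projective representation has to be chosen.

Several ingredients are borrowed. From [4] we retain the three-stage plan, the passage from wedges to half-spaces through characteristic families, and the identification of a reflection by its commutant. The use of rotations of finite order in Lemma 4.1.1 adapts [4, Lemma 4.3.6]. Writing a Lorentz transformation as a product of two reflections, and comparing two such products by conjugation, is the idea of [7, Section 2]. The formula behind Lemma 2.2 is due to Rieffel and van Daele [12]. The matrix $AB-BA$ in Proposition 4.2.2 is Jørgensen's Lie product [10] (see also [8]), and the use of a generic third element there is a device familiar from Weil's work on birational group laws [13].

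Chapter II states the hypotheses and contains all the modular theory we need. The geometric action is determined in Chapter III. The representation is obtained in Chapter IV, which ends with the main result, Theorem 4.3.2.

## II. Nets of Wedge Algebras and Their Modular Conjugations

The dot denotes the Minkowski product of signature $(+,-,-,-)$. We write $\mathcal L\supset\mathcal L_+\supset\mathcal L_+^\uparrow$ for the full, proper and proper orthochronous Lorentz groups. The corresponding Poincaré groups are $\mathcal P\supset\mathcal P_+\supset\mathcal P_+^\uparrow$, with $(\Lambda,a)x=\Lambda x+a$.

The set $\mathcal W$ of *wedges* is the orbit under $\mathcal P_+^\uparrow$, or equivalently under $\mathcal P$, of
$$W_R=\{x\in\mathbb R^4\mid x_1>|x_0|\}.$$
The edge of $W_R$ is the plane $E=\{x\mid x_0=x_1=0\}$. Put $g_{W_R}=\operatorname{diag}(-1,-1,1,1)$ and $g_{\lambda W_R}=\lambda g_{W_R}\lambda^{-1}$. By a *reflection* we always mean one of the maps $g_W$. The causal complement of $W$ is $W'=g_WW$, and $W,W'$ are the only wedges with reflection $g_W$.

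Let $\{\mathcal R(W)\}_{W\in\mathcal W}$ be von Neumann algebras on a Hilbert space $\mathcal H$ with a common cyclic and separating vector $\Omega$. Let $J_W$ be the modular conjugation of $(\mathcal R(W),\Omega)$, and let $\mathcal J$ be the group generated by all the $J_W$. The first two hypotheses are those of [4].

**Condition of Geometric Modular Action (CGMA).** *For all wedges $W_1,W_2$:*

*(i) $W_1\subset W_2$ if and only if $\mathcal R(W_1)\subset\mathcal R(W_2)$;*

*(ii) if $W_1$ meets $W_2$, then $\Omega$ is cyclic and separating for $\mathcal R(W_1)\cap\mathcal R(W_2)$;*

*(iii) if $\Omega$ is cyclic and separating for this intersection, then $\overline{W_1}$ meets $\overline{W_2}$;*

*(iv) $J_{W_1}\mathcal R(W_2)J_{W_1}$ is the algebra of some wedge.*

**Transitivity Condition.** *The adjoint action of $\mathcal J$ on $\{\mathcal R(W)\}_{W\in\mathcal W}$ is transitive.*

The Net Continuity Condition of [4] requires approximation of $\mathcal R(W)$ from inside and from outside along every continuous path of wedges, together with a cyclicity property. We keep only the approximation from inside, along special paths.

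**Inner Continuity Condition.** *For each wedge $W$ and each continuous one-parameter subgroup $\lambda_t$ of $\mathcal P_+^\uparrow$,*
$$\mathcal R(W)=\Big(\bigcup_{\varepsilon>0}\ \bigcap_{0\le t<\varepsilon}\mathcal R(\lambda_tW)\Big)''.$$

We use the following facts of modular theory [3, Section 2.5]. Let $\Omega$ be cyclic and separating for $\mathcal R$, and let $S=J\Delta^{1/2}$ be the closure of $A\Omega\mapsto A^*\Omega$, $A\in\mathcal R$. Then
$$J^2=1,\qquad J\Omega=\Omega,\qquad J\Delta J=\Delta^{-1},\qquad J\mathcal RJ=\mathcal R'.$$
The corresponding operator for $\mathcal R'$ is $S^*$, with the same conjugation $J$. If $X$ is unitary or antiunitary and fixes $\Omega$, uniqueness of the polar decomposition shows that $XJX^{-1}$ is the conjugation of $X\mathcal RX^{-1}$.

**Lemma 2.1.** *Assume the CGMA. Each $X\in\mathcal J$ determines a unique bijection $\tau=\tau_X$ of $\mathcal W$ with*
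$$X\mathcal R(W)X^{-1}=\mathcal R(\tau W),\qquad XJ_WX^{-1}=J_{\tau W}.$$
*Both $\tau$ and $\tau^{-1}$ have the following properties:*

*(A) wedges with disjoint closures have disjoint images;*

*(B) inclusions of wedges are preserved.*

*Proof.* Conditions (i) and (iv) give $\tau$, the first formula and (B). The second formula holds because $X\Omega=\Omega$. If $\tau W_1$ meets $\tau W_2$, then by (ii) the vector $\Omega$ is cyclic and separating for $X(\mathcal R(W_1)\cap\mathcal R(W_2))X^{-1}$, hence for $\mathcal R(W_1)\cap\mathcal R(W_2)$. So (iii) gives (A). The same applies to $X^{-1}$. ∎

The continuity condition enters only through the next lemma.

**Lemma 2.2.** *Assume inner continuity, and assume $\mathcal R(W)'=\mathcal R(W')$ for all $W$. Then $t\mapsto J_{\lambda_tW}$ is strongly continuous for each wedge $W$ and each continuous one-parameter subgroup $\lambda_t$ of $\mathcal P_+^\uparrow$.*

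*Proof.* Consider first a single pair $(\mathcal R,\Omega)$. The fixed vectors of $S$ and of $S^*$ form the real subspaces $K=\overline{\mathcal R_{\rm sa}\Omega}$ and $K'=\overline{\mathcal R'_{\rm sa}\Omega}$, where "sa" denotes the self-adjoint part. The spaces $K$ and $iK'$ are orthogonal for $\operatorname{Re}\langle\cdot,\cdot\rangle$. Every vector of $\mathcal H$ can be written as
$$(1+\Delta)\Psi=(1+S)\Psi+(S^*-1)S\Psi\ \in\ K+iK'.$$
Hence $\mathcal H=K\oplus iK'$, and the real orthogonal projection onto $K$ is $P=(1+S)(1+\Delta)^{-1}$. As $S$ is antilinear,
$$P+iPi=JT,\qquad T=2\Delta^{1/2}(1+\Delta)^{-1}.\tag{2.1}$$
The positive contraction $T$ has dense range and commutes with $J$.

Now attach an index $t$ to these objects for $\mathcal R(\lambda_tW)$. Since $W$ may be replaced by $\lambda_sW$, and $\lambda_t$ by $\lambda_{-t}$, it suffices to let $t\downarrow0$. Let $A,B$ be self-adjoint, with $A\in\mathcal R(\lambda_tW)$ and $B\in\mathcal R(\lambda_tW')$ for all small $t\ge0$. Then $P_t(A\Omega+iB\Omega)=A\Omega$ for all small $t\geq 0$. Inner continuity for $W$ and $W'$ shows that these vectors $A\Omega+iB\Omega$ are dense in $K_0\oplus iK_0'=\mathcal H$. So $P_t\to P_0$ strongly.

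By (2.1), $J_tT_t\to J_0T_0$ strongly. Squaring gives $T_t^2\to T_0^2$, and polynomial approximation of the square root gives $T_t\to T_0$. Therefore
$$(J_t-J_0)T_0=J_t(T_0-T_t)+(J_tT_t-J_0T_0)\longrightarrow0$$
strongly. Since $T_0$ has dense range and the $J_t$ are isometric, $J_t\to J_0$. ∎

## III. The Geometric Action of the Modular Conjugations

We first determine the bijections of $\mathcal W$ which can occur in Lemma 2.1. We then show that a group of Poincaré transformations which is transitive on $\mathcal W$ contains $\mathcal P_+^\uparrow$. This fixes the action of each $J_W$. No continuity is assumed in this chapter.

### 3.1. Wedge Transformations Come From Affine Maps

In this section $\tau$ is any bijection of $\mathcal W$ such that $\tau$ and $\tau^{-1}$ satisfy (A) and (B).

For $n$ in the unit sphere $S^2\subset\mathbb R^3$, put $\ell_n=(1,n)$. A *half-space* will mean a set
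$$H(n,I)=\{x\mid x\cdot\ell_n\in I\},$$
where $I\subset\mathbb R$ is an open half-line. Its *opposite* is the interior of its complement. The wedges are exactly the sets
$$W(m,n;a,b)=\{x\mid x\cdot\ell_m>a,\ \ x\cdot\ell_n<b\},\qquad m\ne n,\quad a,b\in\mathbb R.$$

The function $x\mapsto x\cdot v$ is bounded below on this wedge only if $v=\alpha\ell_m-\beta\ell_n$ with $\alpha,\beta\ge0$. Such a $v$ is lightlike only if $\alpha\beta=0$. It follows that
$$W(m,n;a,b)\subset W(\tilde m,\tilde n;\tilde a,\tilde b)\iff m=\tilde m,\ \ n=\tilde n,\ \ a\ge\tilde a,\ \ b\le\tilde b.\tag{3.1.1}$$
In particular a wedge determines the two half-spaces defining it. We call them its *sides*.

**Lemma 3.1.1.** *There are a bijection $\sigma$ of $S^2$ and monotone bijections $\phi_n$ of $\mathbb R$ such that the map*
$$H(n,I)\longmapsto H(\sigma n,\phi_n(I))$$
*takes the sides of each wedge $W$ to the sides of $\tau W$.*

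*Proof.* Write $V\Subset W$ if $\overline V\subset W$. This means that both inequalities in (3.1.1) are strict. Equivalently, $V\subset W$ and the wedges between $V$ and $W$ do not form a chain. Hence $\tau$ and $\tau^{-1}$ preserve $\Subset$.

They also preserve disjointness. Indeed, if $y\in\tau W_1\cap\tau W_2$, choose wedges $V_i$ with $y\in\tau V_i\Subset\tau W_i$. Then (A) gives
$$\emptyset\ne\overline{V_1}\cap\overline{V_2}\subset W_1\cap W_2,$$
and the same argument applies to $\tau^{-1}$.

A *characteristic family* is obtained from $W(m,n;a,b)$ by letting one of $a,b$ run through $\mathbb R$. Its union is the side which is held fixed. If any two points of a subset of $\mathbb R^2$ share a coordinate, the subset lies on a line parallel to an axis. So the characteristic families are the maximal elements among the chains containing no pair $V\Subset W$. Consequently $\tau$ permutes them.

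Two families have disjoint unions exactly when each member of one is disjoint from each member of the other. Moreover, $H_1\subset H_2$ holds exactly when every half-space disjoint from $H_2$ is disjoint from $H_1$. Thus $\bigcup\mathcal F\mapsto\bigcup\tau\mathcal F$, for characteristic families $\mathcal F$, is a well-defined bijection of the half-spaces. It preserves inclusion and disjointness in both directions. It takes sides to sides, because each wedge belongs to exactly two families, whose unions are its sides. It also respects opposites, since the opposite of $H$ is the largest half-space disjoint from $H$.

Two half-spaces are comparable exactly when they are translates of each other. Hence the chain $\{H(n,(a,\infty))\}_{a\in\mathbb R}$ is mapped order-isomorphically onto $\{H(m,(c,\infty))\}_{c\in\mathbb R}$ or onto $\{H(m,(-\infty,c))\}_{c\in\mathbb R}$, for some $m=\sigma n$. Let $\phi_n$ be the resulting monotone bijection $a\mapsto c$. The stated formula then holds on this chain and, by passing to opposites, for all half-lines $I$. The same construction for $\tau^{-1}$ gives the inverse of $\sigma$. ∎

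Next we show that the half-spaces containing a given point are sent to the half-spaces containing some other point.

**Lemma 3.1.2.** *There is a bijection $\delta$ of $\mathbb R^4$ with*
$$\delta(x)\cdot\ell_{\sigma n}=\phi_n(x\cdot\ell_n),\qquad x\in\mathbb R^4,\ n\in S^2.\tag{3.1.2}$$
*Consequently $\tau W=\delta(W)$ for every wedge $W$.*

*Proof.* Fix $x$, and define $f:S^2\to\mathbb R$ by $f(\sigma n)=\phi_n(x\cdot\ell_n)$. For $\varepsilon>0$ and $m\neq n$, put
$$V(m,n)=W\big(m,n;\,f(m)-\varepsilon,\,f(n)+\varepsilon\big).$$
By Lemma 3.1.1, both sides of $\tau^{-1}V(m,n)$ contain $x$. Since $\tau^{-1}$ preserves disjointness, any two of the wedges $V(m,n)$ intersect.

Suppose that two distinct chords of the unit ball cross at an interior point
$$p=sm_1+(1-s)m_2=tn_1+(1-t)n_2,\qquad 0<s,t<1.$$
Their four endpoints are distinct, so we may pick $y\in V(m_1,n_1)\cap V(m_2,n_2)$. Then
$$sf(m_1)+(1-s)f(m_2)-\varepsilon\ <\ y\cdot(1,p)\ <\ tf(n_1)+(1-t)f(n_2)+\varepsilon.$$
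Let $\varepsilon\to0$, and then exchange the two chords. The linear interpolations of $f$ along the two chords are seen to agree at $p$.

So $f$ extends to a function on the closed ball which is affine on every chord. This function respects all convex combinations and is therefore affine. Thus $f(m)=\delta(x)\cdot\ell_m$ for a unique vector $\delta(x)$, which is (3.1.2).

The same construction for $\tau^{-1}$ gives the inverse of $\delta$, since the $\ell_n$ span $\mathbb R^4$. By (3.1.2), $\delta$ maps $H(n,I)$ onto $H(\sigma n,\phi_n(I))$, and hence maps $W$ onto $\tau W$. ∎

Relation (3.1.2) reduces the determination of $\delta$ to Cauchy's functional equation. We thereby recover [4, Theorem 4.1.15].

**Theorem 3.1.3.** *There is a unique map $\delta(x)=c\Lambda x+a$, with $c>0$, $\Lambda\in\mathcal L$ and $a\in\mathbb R^4$, such that $\tau W=\delta(W)$ for all $W\in\mathcal W$.*

*Proof.* After subtracting constants in (3.1.2), we may assume $\delta(0)=0$ and $\phi_n(0)=0$. Let $n_1,\dots,n_4\in S^2$ be the vertices of a regular tetrahedron, and let $n_5=-n_1$. Abbreviate $\ell_{n_i},\ell_{\sigma n_i},\phi_{n_i}$ by $\ell_i,\tilde\ell_i,\phi_i$.

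The vectors $\ell_1,\dots,\ell_4$ form a basis, so the $u_i=x\cdot\ell_i$ are linear coordinates. The numbers $\delta(x)\cdot\tilde\ell_i=\phi_i(u_i)$, $i\le4$, can be prescribed independently, so $\tilde\ell_1,\dots,\tilde\ell_4$ form a basis too. Write $\ell_5=\sum_{i\le4}\alpha_i\ell_i$, where each $\alpha_i=\pm\frac12$, and $\tilde\ell_5=\sum_{i\le4}\beta_i\tilde\ell_i$. Then (3.1.2) gives
$$\phi_5\Big(\sum_i\alpha_iu_i\Big)=\sum_i\beta_i\phi_i(u_i).$$
Setting all variables but one to zero yields $\phi_5(\alpha_iu)=\beta_i\phi_i(u)$. Hence $\beta_i\ne0$, and $\phi_5$ is additive. Being monotone, $\phi_5$ is linear. So $\phi_1,\dots,\phi_4$ are linear, and therefore $\delta$ is linear.

By (3.1.2), the Minkowski adjoint $\delta^\dagger$ maps each $\ell_{\sigma n}$ to a multiple of $\ell_n$. The quadratic form $\delta^\dagger v\cdot\delta^\dagger v$ thus vanishes on the light cone and is a multiple of $v\cdot v$. The factor is positive because the two forms have the same signature. So $\delta=c\Lambda$. Uniqueness holds because each point is the intersection of the wedges containing it. ∎

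### 3.2. Transitivity Forces the Conjugations to Act as Reflections

The lightlike lines through the origin form the Riemann sphere. The group $\mathcal L$ acts on it by Möbius transformations and their complex conjugates, and this action identifies $\mathcal L_+^\uparrow$ with the Möbius group $SL(2,\mathbb C)/\{\pm1\}$. In a suitable coordinate $z$, a Möbius transformation other than the identity has one of two forms. If its trace is $\pm2$, it is *parabolic* and has the form $z\mapsto z+1$. Otherwise it has two fixed points and the form $z\mapsto kz$, $k\ne 1$.

**Lemma 3.2.1.** *A subgroup $L\subset\mathcal L$ which is transitive on the unordered pairs of distinct points of the sphere contains $\mathcal L_+^\uparrow$.*

*Proof.* The group $L_0=L\cap\mathcal L_+^\uparrow$ is normal and of finite index in the infinite group $L$, so it is nontrivial. We claim that it contains an element with exactly two fixed points. If it contains a parabolic element, then by normality it contains another with a different fixed point. In a suitable coordinate these are $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$ with $bc\neq0$. The $j$-th power of the first, multiplied by the second, has trace $2+jbc$. This differs from $\pm2$ for $j=1$ or $j=2$, which proves the claim.

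Let this element have the normal form $z\mapsto kz$, and now let $z$ be any coordinate. For $p\in\mathbb C$, conjugate the element by a member of $L$ which takes its fixed points to $\{p,\infty\}$, and invert if necessary. We find that $L_0$ contains
$$h_p:z\mapsto p+k_p(z-p),\qquad\text{with } k_p\in\{k,\bar k\}.$$
If $k_p=k_q$, then $h_ph_q^{-1}$ is the map $z\mapsto z+(1-k_p)(p-q)$.

Let $\Gamma$ be the group of all $w\in\mathbb C$ for which $z\mapsto z+w$ lies in $L_0$. For any $b$, two of the numbers $k_0,k_b,k_{2b}$ coincide. So $2(1-k)b\in\Gamma$ or $2(1-\bar k)b\in\Gamma$, that is,
$$\mathbb C=(2-2k)^{-1}\Gamma\ \cup\ (2-2\bar k)^{-1}\Gamma.$$
No group is the union of two proper subgroups, so $\Gamma=\mathbb C$. As the coordinate was arbitrary, $L_0$ contains all parabolic elements, and these generate the Möbius group. ∎

**Proposition 3.2.2.** *Every subgroup $G\subset\mathcal P$ which is transitive on $\mathcal W$ contains $\mathcal P_+^\uparrow$.*

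*Proof.* The normals to the sides of a wedge span a pair of lightlike lines, and every pair occurs. By Lemma 3.2.1, each element of $\mathcal L_+^\uparrow$ is the linear part of an element of $G$. The translations in $G$ therefore form an $\mathcal L_+^\uparrow$-invariant subgroup $G_t\subset\mathbb R^4$. It remains to prove $G_t=\mathbb R^4$.

On $\mathbb R^4=E^\perp\oplus E$, let
$$\Lambda_0=B\oplus(-1)\in\mathcal L_+^\uparrow,$$
where $B\neq1$ is a boost of the $(x_0,x_1)$-plane $E^\perp$. Since $1-\Lambda_0$ is invertible, an element of $G$ with linear part $\Lambda_0$ has a fixed point. Conjugating $G$ by a translation, we may assume $\Lambda_0\in G$.

Given $b\in E^\perp$, choose $h=(M,a)\in G$ with $hW_R=W_R+b$. Comparison of the edges gives $ME=E$ and $a-b\in E$. So $M$ restricts to a Lorentz transformation of $E^\perp$, and $M\Lambda_0^{\pm1}M^{-1}=\Lambda_0$ for one of the two signs. With that sign,
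$$h\Lambda_0^{\pm1}h^{-1}\Lambda_0^{-1}=\big(1,(1-\Lambda_0)a\big)\in G.$$
Adding to this translation its image under $\operatorname{diag}(1,1,-1,-1)$ gives $2(1-B)b\in G_t$. Hence $E^\perp\subset G_t$, and rotation invariance gives $G_t=\mathbb R^4$. ∎

We now return to the net.

**Proposition 3.2.3.** *Assume the CGMA and transitivity. There is a surjective homomorphism $\xi:\mathcal J\to\mathcal P_+$ such that, for $X\in\mathcal J$ and $W\in\mathcal W$,*
$$X\mathcal R(W)X^{-1}=\mathcal R(\xi(X)W),\qquad XJ_WX^{-1}=J_{\xi(X)W}.\tag{3.2.1}$$
*Its kernel is central. Moreover $\xi(J_W)=g_W$, $\mathcal R(W)'=\mathcal R(W')$ and $J_{W'}=J_W$.*

*Proof.* Let $\xi(X)$ be the affine map which Theorem 3.1.3 assigns to $\tau_X$. By uniqueness $\xi$ is a homomorphism, and Lemma 2.1 gives (3.2.1). The kernel is central by the second formula in (3.2.1). Each $\xi(J_W)$ has square $1$ and so contains no dilation. Thus $\xi(\mathcal J)\subset\mathcal P$, and Proposition 3.2.2 gives $\xi(\mathcal J)\supset\mathcal P_+^\uparrow$.

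By (3.2.1), $g=\xi(J_{W_R})$ commutes with every element of $\mathcal P_+^\uparrow$ which preserves $W_R$. It commutes with $\Lambda_0$, whose only fixed point is $0$, so it is linear. It commutes with the translations along $E$, so it fixes $E$ pointwise. It preserves the eigenlines of $\Lambda_0$ spanned by $(1,\pm1,0,0)$ and, as $g^2=1$, acts on each by a sign. The two signs agree, because the Minkowski product of these vectors is nonzero. Hence $g=1$ or $g=g_{W_R}$.

If $g=1$, then (3.2.1) gives $\xi(J_W)=1$, and so $\mathcal R(W)'=\mathcal R(W)$, for all $W$. Commutants reverse inclusions, so $W_1\subset W_2$ would imply $\mathcal R(W_1)=\mathcal R(W_2)$. This contradicts (i).

Thus $g=g_{W_R}$, and by conjugation $\xi(J_W)=g_W$ for all $W$. Consequently $\xi(\mathcal J)=\mathcal P_+$ and $\mathcal R(W)'=J_W\mathcal R(W)J_W=\mathcal R(W')$. An algebra and its commutant have the same modular conjugation, so $J_{W'}=J_W$. ∎

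## IV. From Reflections to a Representation

We now assume all three conditions of Chapter II. Lemma 2.2 is then available, by Proposition 3.2.3. Our aim is to prove that $\xi$ is injective.

A *lift* of $\lambda\in\mathcal P_+$ is an element of $\xi^{-1}(\lambda)$. Since $J_W=J_{W'}$, each reflection $r=g_W$ has a distinguished lift $J(r)=J_W$. For any lift $X$ of $\lambda$,
$$XJ(r)X^{-1}=J(\lambda r\lambda^{-1}).\tag{4.1}$$

Let $\rho:SL(2,\mathbb C)\to\mathcal L_+^\uparrow$ be the covering map. The elements of order two in $\mathcal L_+^\uparrow$ are the $\rho(M)$ with $\operatorname{tr}M=0$. They form a single conjugacy class, which contains $-g_{W_R}$. So the linear reflections are exactly the maps
$$-\rho(M),\qquad M\in SL(2,\mathbb C),\quad \operatorname{tr}M=0.\tag{4.2}$$

### 4.1. Lifts of Three Abelian Groups Are Abelian

**Lemma 4.1.1.** *The group $\xi^{-1}(\mathcal A)$ is abelian if $\mathcal A$ is any of the following, where $z$ is any coordinate on the sphere:*

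*(1) the translation group $\mathbb R^4$;*

*(2) the subgroup $\{z\mapsto z+b\mid b\in\mathbb C\}$ of $\mathcal L_+^\uparrow$;*

*(3) the subgroup $\{z\mapsto kz\mid k\in\mathbb C\setminus\{0\}\}$ of $\mathcal L_+^\uparrow$.*

*Proof.* For $\lambda,\mu\in\mathcal A$ with lifts $X,Y$, put $c(\lambda,\mu)=XYX^{-1}Y^{-1}$. This element lies in the central subgroup $\ker\xi$. It is therefore independent of the lifts, multiplicative in each argument, and unchanged when both arguments are conjugated by the same element of $\mathcal P_+$. Also $c(\lambda,\lambda)=1$ and $c(\mu,\lambda)=c(\lambda,\mu)^{-1}$. We must show $c=1$.

(1) Let $x,y$ be non-parallel future-directed lightlike vectors. A rotation by $\pi$ in the rest frame of $x+y$ exchanges them, so $c(x,y)^2=1$. Applying this to $x/2$ and $y$ gives $c(x,y)=c(x/2,y)^2=1$. For fixed $x$ these vectors $y$ generate the group $\mathbb R^4$, and the vectors $x$ generate it as well.

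(2) Conjugation by $z\mapsto2z$ gives $c(a,b)=c(2a,2b)=c(a,b)^4$. So all values of $c$ have cube $1$, and $c(a,b)=c(a/3,b)^3=1$.

(3) The map $z\mapsto kz$ is the product of the involutions $z\mapsto k/z$ and $z\mapsto1/z$. By (4.2) it is therefore a product $r_1r_2$ of two reflections. By (4.1),
$$c(h,k)=J(hr_1h^{-1})\,J(hr_2h^{-1})\,J(r_2)\,J(r_1).$$
Lemma 2.2 shows that $c(e^{is},k)$ and $c(e^s,k)$ are strongly continuous in $s\in\mathbb R$.

If $h^n=1$ and $k^{1/n}$ is any $n$-th root of $k$, then $c(h,k)=c(h^n,k^{1/n})=1$. By continuity $c(h,k)=1$ whenever $|h|=1$, and by antisymmetry whenever $|k|=1$. There remains $c(e^s,e^t)$ with $s,t$ real and $t\neq0$. It equals $1$ when $s/t$ is rational, since both arguments are then powers of one element. By continuity it equals $1$ for all $s$. ∎

### 4.2. The Lorentz Group Lifts

**Lemma 4.2.1.** *If linear reflections satisfy $r_1r_2=r_3r_4$, then $J(r_1)J(r_2)=J(r_3)J(r_4)$.*

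*Proof.* Let $\Lambda=\rho(A)$ be the common product. If $\Lambda=1$, both sides equal $1$. Otherwise we may choose the coordinate, and the sign of $A$, so that
$$A=\begin{pmatrix}1&1\\0&1\end{pmatrix}\qquad\text{or}\qquad A=\begin{pmatrix}\mu&0\\0&\mu^{-1}\end{pmatrix},\quad\mu\ne\pm1.\tag{4.2.1}$$
Let $\mathcal A\ni\Lambda$ be the group (2), respectively (3), of Lemma 4.1.1.

If $r=-\rho(M)$ is $r_2$ or $r_4$, then $\Lambda r$ is also a reflection, so $\operatorname{tr}M=\operatorname{tr}AM=0$. In the first case this makes $M$ upper triangular, and $\rho(M)$ has the form $z\mapsto w-z$. In the second case $M$ has zero diagonal, and $\rho(M)$ has the form $z\mapsto w/z$. Conjugation by $\mathcal A$ replaces $w$ by $w+2b$, respectively by $k^2w$, and so is transitive on these maps.

Hence $r_4=hr_2h^{-1}$ for some $h\in\mathcal A$. Since $h$ commutes with $\Lambda$, also $r_3=\Lambda r_4=hr_1h^{-1}$. For a lift $X$ of $h$, relation (4.1) and Lemma 4.1.1 give
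$$J(r_3)J(r_4)=XJ(r_1)J(r_2)X^{-1}=J(r_1)J(r_2).\qquad∎$$

Let $\mathcal J_0$ be the group generated by the $J(r)$ with $r$ a linear reflection.

**Proposition 4.2.2.** *The homomorphism $\xi$ maps $\mathcal J_0$ isomorphically onto $\mathcal L_+$.*

*Proof.* For $A\in SL(2,\mathbb C)$ with $A\neq\pm1$, let
$$\mathcal O_A=\{B\in SL(2,\mathbb C)\mid\det(AB-BA)\ne0\}.$$
For the normal forms (4.2.1) and $B=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, the determinant equals $-1$, respectively $-(\mu-\mu^{-1})^2$. So it is always a nonzero holomorphic function of $B$ on a connected manifold, and $\mathcal O_A$ is open and dense.

For $B\in\mathcal O_A$, let $M$ be a multiple of $AB-BA$ with determinant $1$, and put $r=-\rho(M)$. The matrices $M$, $AM$ and $MB$ are traceless. By (4.2), the maps $r$, $r_1=\rho(A)r$ and $r_2=r\rho(B)$ are reflections, and
$$\rho(A)=r_1r,\qquad\rho(B)=rr_2,\qquad\rho(AB)=r_1r_2.\tag{4.2.2}$$

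In particular every $\rho(A)$ is a product of two linear reflections, the case $A=\pm1$ being trivial. Let $u(A)$ be the product of their distinguished lifts. It is well defined by Lemma 4.2.1, and $u(\pm1)=1$. By (4.2.2),
$$u(A)u(B)=u(AB)\qquad\text{for }B\in\mathcal O_A.$$
This remains true for $A=\pm1$ if we put $\mathcal O_{\pm1}=SL(2,\mathbb C)$.

Now let $A,B$ be arbitrary, and pick $C$ in the nonempty set $\mathcal O_B\cap B^{-1}\mathcal O_A\cap\mathcal O_{AB}$. Then
$$u(A)u(B)u(C)=u(A)u(BC)=u(ABC)=u(AB)u(C).$$
So $u$ is a homomorphism with $\xi\circ u=\rho$, and its range contains every even product of the generators of $\mathcal J_0$. It follows that $\xi(\mathcal J_0)=\mathcal L_+$.

Reflections reverse time, so an element of $\mathcal J_0\cap\ker\xi$ is an even product. It thus equals $u(A)$ with $\rho(A)=1$, and so equals $1$. ∎

### 4.3. Translations and Continuity

The element $-1\in\mathcal L_+$ singles out a lift of each translation.

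**Proposition 4.3.1.** *The homomorphism $\xi:\mathcal J\to\mathcal P_+$ is an isomorphism.*

*Proof.* Let $\Theta$ be the lift of $-1$ in $\mathcal J_0$. By Proposition 4.2.2 it is a central involution of $\mathcal J_0$. The normal subgroup $\mathcal N=\xi^{-1}(\mathbb R^4)$ of $\mathcal J$ is abelian by Lemma 4.1.1. Hence
$$\theta(X)=X\,\Theta X^{-1}\Theta$$
defines an endomorphism of $\mathcal N$, and $\theta$ commutes with conjugation by $\mathcal J_0$.

If $X$ lifts the translation $x$, then $\theta(X)$ lifts $2x$. If $x=0$, then $X$ is central and $\theta(X)=1$. So $\mathcal T=\theta(\mathcal N)$ is a subgroup normalized by $\mathcal J_0$, and $\xi$ maps it bijectively onto $\mathbb R^4$.

The group $\mathcal T\mathcal J_0$ contains every $J(r)$, by (4.1), because every reflection is conjugate by a translation to a linear one. Thus $\mathcal J=\mathcal T\mathcal J_0$. Suppose $\xi(YX)=1$ with $Y\in\mathcal T$ and $X\in\mathcal J_0$. Then the translation $\xi(Y)$ and the linear map $\xi(X)$ are both trivial, so $Y=X=1$. ∎

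We can now collect the results. Since the Net Continuity Condition of [4] implies inner continuity, the following statement contains [4, Theorem 4.3.9].

**Theorem 4.3.2.** *Assume the CGMA, transitivity and inner continuity. Then there is a strongly continuous (anti)unitary representation $U$ of $\mathcal P_+$ on $\mathcal H$ with the following properties.*

*(1) $U(\lambda)\Omega=\Omega$ and $U(\lambda)\mathcal R(W)U(\lambda)^{-1}=\mathcal R(\lambda W)$ for all $\lambda\in\mathcal P_+$ and $W\in\mathcal W$.*

*(2) $U(g_W)=J_W$ and $\mathcal R(W)'=\mathcal R(W')$ for all $W\in\mathcal W$. In particular the net is local.*

*(3) $U(\mathcal P_+^\uparrow)$ is the group of even products of the $J_W$, and*
$$\mathcal J=U(\mathcal P_+^\uparrow)\cup J_{W_R}U(\mathcal P_+^\uparrow).$$

*(4) $U(\lambda)$ is the only element of $\mathcal J$ which transforms $\mathcal R(W)$ into $\mathcal R(\lambda W)$ for all $W$. In particular $U$ agrees with the explicit representation $V$ of [4, Section 4.3].*

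*Proof.* Put $U=\xi^{-1}$. Every $J_W$ fixes $\Omega$, so (1) and (2) follow from Proposition 3.2.3. A product of reflections is orthochronous exactly when the number of factors is even, which gives (3). If $X\in\mathcal J$ acts on the net as $\lambda$, then $\xi(X)=\lambda$ by the uniqueness in Theorem 3.1.3. This gives (4), since $V(\lambda)$ is by construction such an element.

It remains to prove continuity. Let $\lambda_t$ be one of the ten one-parameter groups of coordinate translations, rotations and boosts. The reflection $g_W$ of the wedge $W=\{x\mid x_j>|x_0|\}$ changes the signs of $x_0$ and $x_j$. We choose $j$ so that $g_W\lambda_tg_W=\lambda_{-t}$:

- for time translations, any $j$;
- for translations along $x_k$ and rotations of the $(x_k,x_l)$-plane, $j=k$;
- for boosts along $x_k$, any $j\ne k$.

Then $\lambda_{2t}=g_{\lambda_tW}\,g_W$, so
$$U(\lambda_{2t})=J_{\lambda_tW}J_W.$$
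This is strongly continuous by Lemma 2.2. The ordered product of the ten one-parameter groups gives local coordinates at the identity of $\mathcal P_+$. Hence $U$ is continuous there and, being a homomorphism, everywhere. ∎

## V. Summary and Further Remarks

The proof consists of constructing the homomorphism $\xi$, finding its range, and showing that its kernel is trivial. The CGMA alone gives the point transformations. Transitivity identifies the group they generate. Continuity is used twice: in part (3) of Lemma 4.1.1, and for the continuity of $U$.

Compared with the route through [4], [5] and [7], the first stage needs neither maximal pairs of wedges nor Alexandrov's theorem. The second needs no functional equation on the group and no case distinction among the components of $\mathcal L$. The third needs neither group cohomology nor separate representations of rotations, boosts and coordinate translations which must afterwards be fitted together.

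Some hypotheses have been weakened along the way. Proposition 3.2.2 holds for every subgroup of $\mathcal P$ which is transitive on wedges. For groups not contained in $\mathcal P_+^\uparrow$, the corresponding result [4, Proposition 4.2.9] also assumes that the group is generated by involutions and meets at most two components. We have not used the separability of $\mathcal H$, nor the outer approximation and cyclicity requirements in the Net Continuity Condition. We make no claim that transitivity or inner continuity can be omitted.
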